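# Painlevé Classification of Homogeneous Polynomial Evolution Equations of Arbitrary Order and Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all weighted homogeneous polynomial evolution equations $u_t=\partial_x^nu+P$ with the strong Painlevé property, with no restriction on the order or the degree. They form nine hierarchies: Burgers, Korteweg–de Vries, Sawada–Kotera, Kaup–Kupershmidt, the potential forms of the last three, modified Korteweg–de Vries, and Kupershmidt. Apart from the Ibragimov–Shabat hierarchy, these are exactly the equations of this class that have higher symmetries. For the Korteweg–de Vries weight, passing the Weiss–Tabor–Carnevale test on one principal balance already forces this conclusion. The proof starts from Sobolevsky's principle that a generic pole has a complete set of resonances.

## Introduction

Since the work of Ablowitz, Ramani and Segur [1] and of Weiss, Tabor and Carnevale [2], the Painlevé property has served as a test of integrability for evolution equations. A second test is the existence of higher symmetries. The two are expected to select essentially the same equations. We prove this, in all orders, for the equations

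$$u_t=F=u_n+P(u,u_1,\dots,u_{n-1}),\qquad u_j=\partial_x^ju,\quad n\ge2. \tag{1}$$

Here $P\neq0$ is a polynomial with constant complex coefficients. It is homogeneous of weight $n+p$ when $u_j$ is given the weight $j+p$, for some $p>0$.

Sanders and Wang [3] showed that the equations (1) with a higher symmetry form, up to a constant factor in $u$, ten hierarchies. A *hierarchy* consists of the equations (1) that commute with its lowest member. Six of the lowest members are as follows.

| Name | $p$ | $F$ |
|---|---|---|
| KdV | 2 | $u_3+6uu_1$ |
| Sawada–Kotera (SK) | 2 | $u_5+5uu_3+5u_1u_2+5u^2u_1$ |
| Kaup–Kupershmidt (KK) | 2 | $u_5+10uu_3+25u_1u_2+20u^2u_1$ |
| Burgers | 1 | $u_2+2uu_1$ |
| mKdV | 1 | $u_3-6u^2u_1$ |
| Kupershmidt | 1 | $u_5+5u_1u_3+5u_2^2-5u^2u_3-20uu_1u_2-5u_1^3+5u^4u_1$ |

Three more hierarchies, with $p=1$, are the potential forms of the first three, in which $u_1$ satisfies the weight 2 equation. The tenth is the Ibragimov–Shabat hierarchy, with $p=1/2$.

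The Miura map $v=u_1+u^2$ relates whole hierarchies [4, 5]. If $u$ solves an mKdV or Kupershmidt flow, then $-v$ solves the KdV or SK flow of the same order. If $-2u$ solves a Kupershmidt flow, then $-2v$ solves the KK flow.

On the Painlevé side, Weiss [6] analysed the known hierarchies, and Domrin [7] proved that local holomorphic solutions of soliton equations are meromorphic in $x$. To our knowledge, the converse has been obtained only in fixed low orders or for special forms of the equation. See Harada and Oishi [8], Xu [9] for order seven, and [10] for bilinear equations.

**Definition 1.** Equation (1) has the *strong Painlevé property* if every solution holomorphic in a bidisc continues, for each fixed $t$, to a meromorphic function of $x\in\mathbb C$.

Write $A_*=\sum(\partial A/\partial u_j)\partial^j$ for the linearization of a differential polynomial $A$. Define polynomials $T$ and $R_q$ by

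$$F(qx^{-p})=T(q)x^{-p-n},\qquad F_*(qx^{-p})\,x^{r-p}=R_q(r)\,x^{r-p-n}.$$

A nonzero root $q$ of $T$ is a *balance*. The roots of $R_q$ are its *resonances*, and one of them is $-1$. For integer $p$, substitute $u=\sum_{j\ge0}a_j(t)\xi^{j-p}$ into (1), where $\xi=x-\varphi(t)$ and $a_0=q$. This gives

$$R_q(j)\,a_j=Q_j(a_1,\dots,a_{j-1})+\dot a_{j-n}-(j-n+1-p)\,\dot\varphi\,a_{j-n+1}. \tag{2}$$

Here $Q_j$ has no constant or linear terms, and $a_j=0$ for $j<0$.

**Definition 2.** A balance is *admissible* if its resonances are $-1$ and $n-1$ distinct positive integers $r$, and (2) is solvable for arbitrary functions $\varphi(t)$ and $a_r(t)$.

This is the test of [2] on one principal balance.

Our approach comes from Sobolevsky's classification of quadratic ordinary differential equations [11]. He perturbs a solution around a pole to obtain a pole with a complete set of resonances, and then applies Viète's formulas. We transfer both steps to (1). The time derivative makes the resonances distinct modulo $n$. For $p=2$ this leaves exactly three constraints on the Laurent series, whatever the order and degree.

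Besides classical theorems and the facts about hierarchies recalled above, the necessity proof uses two results of Sobolevsky [12, 13], which are also recalled in [11].

* **(S1)** Every nonlinear polynomial equation $w_n+N(w,\dots,w_{n-1})=0$ has a solution that is not entire.
* **(S2)** If moreover $N$ involves neither $w_{n-1}$ nor $w_{n-2}$, the equation has multivalued solutions.

## 1. Poles of stationary solutions

Put $[e]_k=e(e-1)\cdots(e-k+1)$. Suppose that the polynomial $[e]_n+f_1[e]_{n-1}+f_2[e]_{n-2}+\cdots$ has $n$ distinct integer roots $e_i$, one of them negative. Then

$$\sum e_i=\binom n2-f_1,\qquad\text{and if } f_1=0,\text{ then } f_2\text{ is a negative integer.} \tag{3}$$

Indeed, if $f_1=0$ then $\sum e_i^2=\sum_{j<n}j^2-2f_2$. Among sets of $n$ distinct integers with sum $\binom n2$, the set $\{0,\dots,n-1\}$ is the unique minimizer of the sum of squares.

Let $F_j=\partial F/\partial u_{n-j}$. This polynomial has weight $j$.

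**Lemma 1.** *Let (1) have the strong Painlevé property. Then $p\in\{1,2\}$ and $T\not\equiv0$, and some solution of $F(u)=0$ has a pole. Every such pole has order $p$, and its leading coefficient is a balance with distinct integer resonances.*

*Proof.* Stationary solutions are meromorphic in $\mathbb C$, so by (S1) one of them has a pole. Surround any such pole by a small circle $\Gamma$, and let $u(x,\lambda)$ be the stationary solutions with nearby initial data $\lambda\in\mathbb C^n$.

The function $u$ is holomorphic near $\Gamma$, and for each $\lambda$ it is meromorphic inside $\Gamma$. By the Levi–Rothstein theorem [14] it is jointly meromorphic there. Its $\lambda$-derivatives, which we call *variations*, form a meromorphic basis of solutions of $F_*(u)y=0$.

By Fuchs' theorem, $F_j(u)$ has a pole of order at most $j$, and the exponents are distinct integers. The solution $u_x$ gives a negative exponent. By (3), $F_j(u)$ has a pole of order exactly $j$ for $j=1$ or $j=2$.

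Now $F_1$ is a multiple of $u^{1/p}$, and $F_2$ is a combination of $u^{2/p}$ and $u^{1/p-1}u_1$. Only monomials with nonnegative integer exponents can occur. If $u$ has a pole of order $N$, these three monomials have poles of orders $N/p$, $2N/p$ and $N/p+1$. For $N<p$ all three are too small. For $N>p$ they are too large and the last two are different, which forces $F_1=F_2=0$. Hence $N=p$, and $p$ divides 2. The leading coefficient $q$ is then a root of $T$, and the indicial polynomial is $R_q(e+p)$.

If $T\equiv0$, then $R_q$ has integer roots for every $q\ne0$. It is therefore independent of $q$ and equals $R_0(r)=[r-p]_n$. This contradicts $R_q(-1)=0$. ∎

From now on $p\in\{1,2\}$, and we write

$$F_1=hu,\quad F_2=\alpha u_1+\beta u^2\quad(p=1);\qquad F_1=0,\quad h=0,\quad F_2=\alpha u\quad(p=2).$$

For a balance $q$ with distinct integer resonances, (3) gives three facts:

* $hq$ is an integer;
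* if $p=2$, then $\alpha\neq0$;
* if $p=1$ and $h=\beta=0$, then $\alpha q$ is a positive integer.

## 2. Complete resonances for the evolution equation

The stationary part of the next theorem is [11, Theorem 1], reproved in the form we need.

**Theorem 1.** *Let (1) have the strong Painlevé property. Under a generic small change of the initial data, a pole of a stationary solution splits into poles whose leading coefficients are admissible balances. In particular, an admissible balance exists. For $p=1$, the residue at any pole of a stationary solution is a sum of admissible balances.*

*Proof.* Keep the notation of Lemma 1. For $\lambda$ near the original value, $u(\cdot,\lambda)$ has poles inside $\Gamma$, since otherwise the original solution would be holomorphic there. For generic $\lambda$ the polar set is locally a union of disjoint graphs $x=\varphi(\lambda)$.

Along each graph the leading coefficient $q$ is a root of $T$, so it is constant. A variation therefore has valuation $-p-1$ or valuation greater than $-p$. Hence the resonances are $-1$ and $n-1$ distinct positive integers $r$.

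A variation that changes neither $\varphi$ nor any $a_r$ is zero, because its valuation cannot be an exponent. So $(\varphi,a_r)$ are local coordinates in the space of $\lambda$, and the stationary compatibility conditions hold. The assertion about residues follows by integrating over $\Gamma$.

Now let $\varphi(t)$ and $a_r(t)$ be holomorphic functions with values in this coordinate neighbourhood. Replace $\partial_t$ by $\varepsilon\partial_t$, and define the nonresonant $a_j$ by (2). The resulting series $\hat u=\sum\varepsilon^i\hat u^{(i)}$ satisfies

$$F(\hat u)-\varepsilon\hat u_t=\sum_rC_r(t,\varepsilon)\,\xi^{r-p-n},$$

where the $C_r$ are polynomials in $\varepsilon$ that vanish at $\varepsilon=0$. We must show that they vanish identically. Suppose not, and let $\varepsilon^k$ be the lowest power that occurs in any of them.

The series $\hat u^{(0)}$ is a stationary solution depending on the parameter $t$. Each further $\hat u^{(i)}$ satisfies a linear equation with the Fuchsian operator $L=F_*(\hat u^{(0)})$ and a convergent right-hand side. So all the $\hat u^{(i)}$ converge in a punctured disc.

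Solve $\varepsilon u_t=F(u)$ with the Cauchy data of $\sum_{i\le k}\varepsilon^i\hat u^{(i)}$ on a line $x=x_*$ in this disc. By the Cauchy–Kovalevskaya theorem, for small $\varepsilon$ the solution continues along a circle around the pole and is holomorphic in $\varepsilon$. It is single-valued by Definition 1.

This solution equals $\sum_{i\le k}\varepsilon^i\hat u^{(i)}+\varepsilon^ky+O(\varepsilon^{k+1})$. The function $y$ is single-valued, and for some $t$ the expression $Ly$ is a nonzero combination of the powers $\xi^{r-p-n}$. As $L$ is Fuchsian, $y$ is meromorphic.

Subtract solutions of the homogeneous equation until the valuation $j-p$ of $y$ is not an exponent. Then $Ly$ has valuation $j-p-n$ with $j$ nonresonant. This is a contradiction. ∎

## 3. The gaps and the tangent equations

Sections 3–5 are algebraic and assume only that $q$ is an admissible balance. Let $S$ be the set of all $r+kn$, where $r$ is a resonance and $k\ge0$. The elements of $G=\{0,1,2,\dots\}\setminus S$ are called *gaps*. Clearly $0\in G$.

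**Lemma 2.** *The resonances are distinct modulo $n$, and*

$$|G|=p+1+\kappa,\qquad\kappa=-hq/n.$$

*The coefficients $a_j$ with $j\in S$, $j>0$, are algebraically independent. They generate the same ring as the derivatives $\varphi^{(k+1)}$ and $a_r^{(k)}$, $k\ge0$.*

*Proof.* Put $a_{-1}=pq\varphi$. Modulo terms nonlinear in the free data, (2) reads $R_q(j)a_j\equiv\dot a_{j-n}$. Starting from a resonance $r$, the coefficient $a_{r+kn}$ is thus congruent to a nonzero multiple of $a_r^{(k)}$ until another resonance is met. At a second resonance we would get $a_r^{(k)}\equiv0$, which is false.

So the resonances are distinct modulo $n$. The passage from $a_r^{(k)}$ to $a_{r+kn}$ is triangular with respect to the weight $r+kn$, which gives the last two assertions.

By (3), $\sum(r-p)=\binom n2+n\kappa$. Since the resonances represent all classes modulo $n$, this gives $\sum\lfloor r/n\rfloor=p+\kappa$. The class of a positive resonance $r$ contains $\lfloor r/n\rfloor$ gaps. The resonance $-1$ contributes $-1$ to the sum, and its class contains no gap. ∎

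Let $\mathcal O=\mathbb C[a_j:j\in S,\ j>0]$. Give $a_j$ the weight $j$ and $\xi$ the weight $-1$. The solution of (2) is a homogeneous series

$$U=\sum a_j\xi^{j-p}\in\mathcal O((\xi)),$$

whose coefficients at the gaps are polynomials in the earlier coefficients. Call a series *regular* if it lies in $\mathcal O[[\xi]]$. Primes and $\partial$ denote differentiation in $\xi$.

Let $\mathfrak D$ be the Lie algebra of derivations $\delta-b\partial$, where $\delta\in\operatorname{Der}\mathcal O$ and $b\in\mathcal O$. They commute with $\partial$. The space $V=\mathfrak DU$ consists of the possibly infinite $\mathcal O$-linear combinations of $U'$ and the $\partial U/\partial a_j$. These generators have constant leading coefficients, and their valuations are the numbers $j-p$, $j\in S$. In particular $\xi^e\in V$ for all large $e$.

Call a differential polynomial $Y$ *tangent* if $Y(U)=D_YU$ for some $D_Y\in\mathfrak D$. The polynomial $F$ is tangent: $D_F$ is the time derivative, and its coefficient $b$ is $\dot\varphi$.

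Tangent polynomials are closed under the commutator $Z_*Y-Y_*Z$. Moreover,

$$(Y_*(U)-D_Y)V\subset V, \tag{4}$$

because this operator sends $DU$ to $[D,D_Y]U$.

The next lemma is close in spirit to Treves' characterization of the KdV conservation laws by residues [15].

**Lemma 3.** *If $p=2$ or $G=\{0\}$, then $F$ commutes with every tangent equation of the form (1).*

*Proof.* No nonzero differential polynomial $A$ vanishes at $U$. Otherwise $A_*(U)V=0$, so all partial derivatives of $A$ would vanish at $U$, and we could descend to a nonzero constant.

For $A$ of order $s\ge1$, put $A_j=(\partial A/\partial u_j)(U)$ and $\mu=\max(j-\operatorname{val}A_j)$. Then

$$A_*(U)\xi^e=I(e)\xi^{e-\mu}+\cdots,$$

where $I\ne0$ is a polynomial of degree at most $s$. If $\mu\le s$, then $A_s$ is regular.

*Step 1. If $A$ is homogeneous and $A(U)$ is regular, then $A$ is constant.*

If $G=\{0\}$, then $p=1$ and $U=q\tau'/\tau$, where $\tau$ is a general series with a simple zero. The pole order of $A(U)$ is the degree of $A$ as a polynomial in the ratios $\tau^{(j)}/\tau$, and the claim follows.

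Let $p=2$, and take a counterexample of least weight. Its order $s$ is positive. As $A_*(U)V$ consists of regular series, $I$ vanishes at all valuations of $V$ smaller than $\mu$. There are at least $\mu$ of them, since $V$ has every valuation $\ge-3$ with three exceptions.

Hence $\mu\le s$, and by minimality $A_s$ is a nonzero constant. Then $\mu=s$, and the roots of $I$ are exactly the valuations of $V$ below $s$. Also $A_{s-1}=0$, because there are no polynomials of weight 1. So the roots of $I$ sum to $\binom s2$. But $s$ distinct integers below $s$, one of them equal to $-3$, have a smaller sum.

*Step 2. A nonzero homogeneous tangent $Y$ of weight greater than $p+1$ has a linear term.*

Elements of $V$ have poles of order at most $p+1$. So $Y$ is not a multiple of a power of $u$, and its order $s$ is positive.

Suppose $\mu>s$. Then some residue class modulo $\mu$ contains no root of $I$. Apply the operator (4) repeatedly to $\xi^e$, with $e$ large and in this class. The derivation $D_Y$ lowers valuations by at most $1<\mu$, so each application lowers the valuation by exactly $\mu$. This is impossible within $V$.

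Thus $\mu\le s$, and by Step 1 the polynomial $\partial Y/\partial u_s$ is a nonzero constant.

Finally, the commutator of two tangent equations (1) is tangent and has no linear term. By Step 2 it vanishes. ∎

## 4. A formal solution of the linearized equation

Formal exponential solutions of the linearized equation are the classical source of canonical conserved densities [16]. We need one whose poles are under control.

Assume $\kappa=0$, and write $D=D_F=\delta-b\partial$. Inside $\xi^{-p-1}\mathcal O[[\xi]]$, the space $V$ is cut out by $p+1$ conditions

$$\operatorname{Res}(\eta_jy)=0,\qquad j\in G,$$

where $\eta_j=\xi^{p-1-j}+(\text{higher powers})$ is homogeneous. Let $M$ be the monic differential operator of order $p+1$ whose adjoint annihilates all the $\eta_j$. It is Fuchsian, with coefficients in $\mathcal O((\xi))$ and exponents $j+1$, $j\in G$.

**Lemma 4.** *There is a homogeneous formal series $\hat\psi=e^{\zeta\xi}(1+\sum_{k\ge1}\hat s_k\zeta^{-k})$, with regular $\hat s_k$, such that*

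$$\psi=\zeta^{-p-1}M\hat\psi=e^{\zeta\xi}\Big(1+\sum_{k\ge1}s_k\zeta^{-k}\Big)$$

*satisfies*

$$(F_*(U)-D)\psi=(\zeta^n+b\zeta)\psi. \tag{5}$$

*In particular, $\operatorname{Res}F_2(U)=0$.*

*Proof.* By construction, $M$ maps $\mathcal O[[\xi]]$ into $V$. For $i\notin G+1$, the series $M\xi^i$ has valuation $i-p-1$ and a constant leading coefficient. These are all the valuations of $V$, so the map is onto.

It follows that $M$ has regular solutions $y_j=\xi^{j+1}+\cdots$ for $j\in G$. These span its kernel. Therefore a Laurent series $y$ is regular if and only if $My\in V$.

Put $N=F_*(U)M-[D,M]$. This is a differential operator, and $(F_*(U)-D)M=N-MD$. By (4), $N$ maps regular series into $V$. Consequently the adjoint $N^\dagger$ maps each $\eta_j$ to a regular series.

Variation of constants, over the fraction field of $\mathcal O$, gives the pseudodifferential identity $M^{-1}=\sum y_j\partial^{-1}\tilde\eta_j$, where the $\tilde\eta_j$ lie in the span of the $\eta_j$. Hence

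$$M^{-1}N=B+\sum y_j\partial^{-1}n_j,$$

where $B$ is a differential operator and each $n_j=N^\dagger\tilde\eta_j$ is regular. For regular $y$ we have

$$MBy=Ny-\sum M\Big(y_j\int n_jy\Big)\in V.$$

So $By$ is regular, and $B$ has regular coefficients.

Thus $M^{-1}N$ has regular coefficients. Since $F_1=0$, it has the form $\partial^n+(\text{order}\le n-2)$. The equation $(M^{-1}N-D)\hat\psi=(\zeta^n+b\zeta)\hat\psi$ expresses $n\hat s_k'$ through the earlier coefficients. Integrating with zero constants gives regular homogeneous $\hat s_k$, and (5) follows.

The coefficient of $\zeta^{n-2}$ in (5) gives $ns_1'+F_2(U)=0$, which proves the last assertion. ∎

## 5. The case of weight 2

Let $p=2$. Since $F_2=\alpha u$ with $\alpha\ne0$, Lemma 4 gives $a_1=0$. Hence

$$G=\{0,1,m\},\qquad m\ge2.$$

If $j\ge n$ is a gap, then so is $j-n$. Also $n-1$ is not a gap. Therefore $n\ge3$ and $m\le n+1$. For $n=3$, equation (1) is KdV and $m=3$.

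Put $c=m+1$, and write

$$U=-q(\log\tau)'',\qquad\tau=\xi+\sum_{j\ge3}\tau_j\frac{\xi^j}{j!}.$$

The $\tau_j$ with $j\ne c$ are free generators of $\mathcal O$, of weights $j-1$. The remaining coefficient is $\tau_c=-g$, where $g\in\mathcal O$ has weight $m$. For $m=2$ and $m=3$, the weights force $g=0$. So assume $m\ge4$, and hence $n\ge4$.

We may take $\eta_0=\xi$ and $\eta_1=1$. With $\eta=\eta_m$, we then have $M=\partial^2(\partial+\eta'''/\eta'')$. Set

$$\tilde\psi=\zeta^{-1}(\partial+\eta'''/\eta'')\hat\psi,$$

so that $\psi=\zeta^{-2}\tilde\psi''$. The coefficients of $\tilde\psi$ have at most simple poles, and $\operatorname{Res}(\eta''\tilde\psi)=0$.

The next lemma shows that, to high order, $\tilde\psi$ has the form of a Baker function in Sato's theory [17].

**Lemma 5.** *Put $k_0=m-1$ for odd $m$ and $k_0=\min(m,n)$ for even $m$. There is a series $C(\zeta)=1+O(\zeta^{-1})$, independent of $\xi$, such that*

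$$\tau\tilde\psi=C(\zeta)\,e^{\zeta\xi}\Big(\tau(\xi-c/\zeta)-\frac cn\,\zeta^{-n}D\tau+O(\zeta^{-k_0-1})\Big). \tag{6}$$

*Proof.* The coefficient $s_1$ is the same for $\psi$ and $\tilde\psi$. It begins with $-c/\xi$, and $s_1'$ is proportional to $U$. As $\mathcal O$ has no elements of weight 1, we get $s_1=-c\tau'/\tau$.

Let $\chi=\psi'/\psi=\zeta+\sum\chi_k\zeta^{-k}$. By (5),

$$F_*(U)\psi/\psi=\zeta^n+\zeta^{-1}Ds_1+O(\zeta^{-2}).$$

On the left, the coefficient of $\zeta^{n-1-k}$ is $n\chi_k$ plus a differential polynomial in $U$ and the earlier $\chi_j$. Hence $\chi_k$, for $k<n$, and $\chi_n-Ds_1/n$ are homogeneous differential polynomials in $U$.

The same holds for the coefficients of $\tilde\chi=\tilde\psi'/\tilde\psi$, because $\chi=\tilde\chi+\partial\log(\tilde\chi^2+\tilde\chi')$.

Compare $\tilde\psi$ with $\psi^0=e^{\zeta\xi}\tau(\xi-c/\zeta)/\tau(\xi)$. The coefficients of $\psi^0$ have at most simple poles. The coefficients $\chi_k^0$ of its logarithmic derivative are multiples of derivatives of $U$, and $\chi_1^0=\tilde\chi_1$.

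Let $2\le k\le k_0$, and suppose that $\tilde\chi_j=\chi^0_j$ for all $j<k$. Then $\tilde\chi_k-\chi^0_k$ is the derivative of a series with at most a simple pole. It equals $\rho(U)$ for a differential polynomial $\rho$ of weight $k+1$, with the additional term $-\frac cn(D\tau/\tau)'$ if $k=n$. In either case, the polar part of $\rho(U)$ is a multiple of $\xi^{-2}$. It remains to show that $\rho=0$.

The coefficients of $\xi^{-3},\xi^{-4},\dots$ in $\rho(U)$ have weights at most $k-2<m$. So they do not involve the constraint $\tau_c=-g$. Thus $\rho(-q(\log\tau)'')$ has at most a double pole for *every* series $\tau$ with a simple zero.

This expression is a polynomial in the ratios $\tau^{(j)}/\tau$. It must therefore equal $B(\tau)/\tau^2$, where $B$ is a quadratic form in $\tau$ and its derivatives.

The expression is also unchanged when $\tau$ is multiplied by an exponential $e^{\omega\xi}$. So the symmetric symbol of $B$ is a multiple of $(z_1-z_2)^{k+1}$. In other words, $B$ is a multiple of the Hirota derivative of order $k+1$. For even $k$ this gives $B=0$.

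For odd $k$ we have $k<m$, so the residue does not involve the constraint either. Take $\tau=\xi+\varepsilon\xi^{k+1}$. The Hirota derivative divided by $\tau^2$ has residue $-2k(k+1)!\,\varepsilon+O(\varepsilon^2)$. Hence again $B=0$. ∎

We now use (6) to compute the quadratic part of $g$. Normalize the functional $y\mapsto\operatorname{Res}(\eta''y/\tau)$ to the form

$$\ell(y)=\sum_{j=0}^c\ell_j\,y^{(c-j)}(0),\qquad\ell_0=1,$$

where $\ell_j\in\mathcal O$ has weight $j$. For $3\le i\le c-1$, let $\gamma_i$ be the coefficient of the monomial $\tau_i$ in $\ell_{i-1}$.

Since $\partial U/\partial\tau_i\in V$, the functional $\ell$ annihilates $\partial\tau/\partial\tau_i$. This gives $\ell_{c-i}=\partial g/\partial\tau_i$. The symmetry of the second derivatives of $g$, together with the relation $\ell(\xi\tau)=0$, yields

$$\gamma_i=\gamma_{c+1-i}\quad(3\le i\le c-2),\qquad\gamma_{c-1}=-c/2. \tag{7}$$

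The functional $\ell$ also annihilates the series (6). The $N$-th derivative of $e^{\zeta\xi}\tau(\xi-c/\zeta)$ at $\xi=0$ is

$$\sum_j\tau_jE(N,j)\zeta^{N-j}.$$

Here $\tau_1=1$, and $E(N,j)$ is the coefficient of $z^j$ in $(1+z)^Ne^{-cz}$. In particular $E(N,1)=N-c$.

Put $d_i=E(c,i)/(i-1)$. The coefficient of $\tau_i\zeta^{c-i}$ in $\ell(\tau\tilde\psi)=0$ gives

$$\gamma_i=d_i\qquad(3\le i\le k_0,\ i\ne n). \tag{8}$$

The value $i=n$ occurs only when $m=n$ or $m=n+1$. It receives an extra contribution from $(D\tau)(0)=-b$. Modulo nonlinear terms,

$$R_q(n-1)a_{n-1}\equiv2qb,\qquad a_{n-1}\equiv-\frac{q\,\tau_n}{n\,(n-3)!}.$$

Hence

$$\gamma_n=d_n-\frac{c\,R_q(n-1)}{2n^2(n-1)(n-3)!}<d_n. \tag{9}$$

The inequality holds because in both cases exactly two resonances exceed $n-1$, so that $R_q(n-1)>0$.

The function $f=(1+z)^ce^{-cz}$ satisfies $(1+z)f_z=-czf$. This gives

$$(i+1)i\,d_{i+1}+i(i-1)\,d_i+c(i-2)\,d_{i-1}=0\qquad(i\ge3), \tag{10}$$

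$$d_3=\frac c6,\qquad d_4=\frac{c(c-2)}{24},\qquad d_5=\frac{c(6-5c)}{120}.$$

There are four cases.

1) **$m=4$.** By (7), $\gamma_4=-5/2$. If $n\ne4$, then (8) gives $\gamma_4=5/8$. If $n=4$, the resonances are $-1,2,5,8$, so $R_q(3)=40$ and (9) gives $\gamma_4=-35/24$. This case is impossible.

2) **$m=5$.** By weight, $g$ is a multiple of $\tau_3\tau_4$. Since $\gamma_3=d_3=1$, we get $g=\tau_3\tau_4$.

3) **$m=6$.** Here $\gamma_3=d_3>0>d_5\ge\gamma_5$, which contradicts (7).

4) **$m\ge7$.** Now $c\ge8$ and $n\ge k_0\ge c-2$. Relations (7)–(9) give

$$d_{c-2}\ge d_3,\qquad d_{c-3}=d_4,\qquad d_{c-4}=d_5.$$

Then (10) with $i=c-3$ yields the contradiction

$$0\ \ge\ (c-2)(c-3)d_3+(c-3)(c-4)d_4+c(c-5)d_5=\frac{c^3}{20}.$$

**Theorem 2.** *If $p=2$ and (1) has an admissible balance, then after multiplication of $u$ by a constant it belongs to the KdV, SK or KK hierarchy. Its gaps are $\{0,1,m\}$, with $m=3$, $5$ or $2$ respectively.*

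*Proof.* We have shown that $m\in\{2,3,5\}$, and that $U$ is determined by $q$ and $m$. The three lowest members have the following admissible balances [2, 6].

| Equation | $q$ | Resonances | $m$ |
|---|---|---|---|
| KdV | $-2$ | $-1,4,6$ | 3 |
| SK | $-6$ | $-1,2,3,6,10$ | 5 |
| KK | $-3/2$ | $-1,3,5,6,7$ | 2 |

Rescale $u$ so that $q$ takes the tabulated value for the given $m$. Then (1) and the corresponding lowest member are tangent to the same series $U$. By Lemma 3 they commute. ∎

## 6. The case of weight 1

Let $p=1$, and let (1) have the strong Painlevé property. We distinguish three cases.

### 6.1. Some admissible balance has $G=\{0\}$

Rescale so that $q=1$. Then $U=\tau'/\tau$, and $V$ consists of the series whose polar part is a multiple of $\xi^{-2}$. The Burgers polynomial is tangent, since its value at $U$ is $(\tau''/\tau)'$. By Lemma 3, equation (1) belongs to the Burgers hierarchy.

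### 6.2. Some admissible balance has $G=\{0,1\}$

Rescale so that $q=1$. Then $U=\xi^{-1}+a_2\xi+\cdots$, and $U'+U^2$ is regular with algebraically independent Taylor coefficients.

Every differential polynomial can be written as a polynomial in $u$ whose coefficients are differential polynomials in $v=u_1+u^2$. It is regular at $U$ only if it has degree zero in $u$. Since $D_F(U'+U^2)$ is regular, we obtain

$$(\partial+2u)F(u)=H(u_1+u^2),\qquad H=v_n+\cdots. \tag{11}$$

The left side has degree at least 3, so $H$ is nonlinear.

Let $v$ be a local solution of $v_t=H$. Identity (11) is the compatibility condition of the system $u_x=v-u^2$, $u_t=F$. So $v$ lifts to a local solution of (1), with any prescribed value at one point.

Hence $v_t=H$ has the strong Painlevé property. By Theorems 1 and 2 it is a rescaled KdV, SK or KK flow. Let $\tilde q$ be its admissible balance, with gaps $\{0,1,m\}$ and resonance polynomial $\tilde R$. We determine the scale.

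Let $\sigma^2=1+4\tilde q$ with $\operatorname{Re}\sigma\ge0$, and put $\rho=(1-\sigma)/2$. The function $u=\rho/x$ gives $v=\tilde q/x^2$. Identity (11) and its linearization at this function give

$$(n+\sigma)T(\rho)=0,\qquad(r-n-\sigma)R_\rho(r)=(r-\sigma)\tilde R(r).$$

So $n+\sigma$ is a resonance of $H$, and therefore $\sigma$ is a gap.

We have $\sigma\ne1$, because $\tilde q\neq0$. We also have $\sigma\ne0$. Otherwise the stationary solution $v=-1/(4x^2)$ would lift to a solution of (1) with the multivalued initial value $1/(2x)+1/(x\log x)$.

Thus $\sigma=m$, and $\tilde q$ equals $2$, $6$ or $3/4$ respectively. These are exactly the scales produced by the Miura map in the Introduction. The operator $\partial+2u$ is injective on differential polynomials, so (11) determines $F$. Hence (1) is an mKdV flow or a rescaled Kupershmidt flow.

### 6.3. The remaining case

Suppose first that $h\ne0$. Every admissible balance has $\kappa\ne0$ and $\kappa\ge-1$, and $\kappa=-1$ is case 6.1. So $\kappa\ge1$ for all of them. Rescale so that $h=-1$. By Theorem 1, all residues of stationary solutions are positive integers.

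Suppose next that $h=0$. An admissible balance has $G=\{0,m\}$ with $m\ge2$, so $a_1$ is free. Lemma 4 gives $2\beta qa_1=0$, hence $\beta=0$. By Section 1 we may rescale so that $\alpha=1$, and again all residues are positive integers.

In both situations every stationary solution has the form $u=\tau'/\tau$ with $\tau$ entire, and $h\in\{0,-1\}$.

**Lemma 6.** *Under these conditions, $F(1+w)$ has no constant term, and its linear part is $w_n$.*

*Proof.* Call $(u,u_1,\dots,u_{n-1})$ the jet of a stationary solution. The map from the jet at $0$ to the jet at a point $y$ is injective on its domain. By Liouville's formula its Jacobian is $(\tau(y)/\tau(0))^{-h}$. So it does not decrease volume where $|\tau(y)|\ge|\tau(0)|$.

If $\tau$ is a polynomial, then for all large integers $N$ we have $|\tau(N)|\ge|\tau(0)|$, and the jet at $N$ has norm at most $N^{-1/2}$. The initial jets with these two properties at a given $N$ form a set of volume $O(N^{-n})$. Hence $\tau$ is transcendental for almost all initial jets.

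For transcendental $\tau$ we use the Wiman–Valiron theorem [18]. There are arbitrarily large radii $r$, with maximum modulus points $x_r$ and central indices $\nu\to\infty$, such that

$$\tau(x)=(x/x_r)^\nu\,\tau(x_r)\,(1+o(1))\qquad\text{for }|x-x_r|\le r\nu^{-2/3}.$$

Let $|y-x_r|\le r/\nu$ and $\omega=\nu/y$. For large $r$ we have $|\tau(y)|\ge|\tau(0)|$. By Cauchy's estimates, the rescaled solution $\omega^{-1}u(y+z/\omega)$ tends to the constant 1, together with its derivatives, uniformly for $|z|\le\nu^{1/3}/4$. In particular $F(1)=0$.

Suppose that the linearization of $F(u)=0$ at $u=1$ has a nonzero characteristic root. Let $\Sigma_L$ be the set of jets whose solutions stay in a fixed small neighbourhood of the equilibrium jet $(1,0,\dots,0)$ for $|z|\le L$. We claim that $\Sigma_L$ has volume $O(e^{-\theta L})$ for some $\theta>0$.

Indeed, along a suitable ray the equilibrium has a nonzero unstable subspace $E$. A narrow cone around $E$ is invariant for differences of solutions in the neighbourhood. So two such solutions whose initial jets differ by a vector of $E$ separate exponentially. Each translate of $E$ therefore meets $\Sigma_L$ in a set of exponentially small diameter, and the claim follows by Fubini's theorem.

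For integers $k\ge0$ and $\nu\ge1$, choose a $2^k/\nu$-dense set of $O(\nu^2)$ points $y$ in the annulus $2^k\le|y|\le2^{k+1}$. Let $E(k,\nu,y)$ be the set of initial jets for which $|\tau(y)|\ge|\tau(0)|$ and the jet at $y$, rescaled with $\omega=\nu/y$, lies in $\Sigma_{\nu^{1/3}/4}$.

Rescaling multiplies volumes by $|\omega|^{n(n+1)}$. Hence

$$\operatorname{vol}E(k,\nu,y)\le C\,(\nu2^{-k})^{n(n+1)}\,e^{-\theta\nu^{1/3}/4}.$$

The sum over all $k,\nu,y$ converges. By the Borel–Cantelli lemma, almost every initial jet lies in only finitely many of these sets. But every initial jet with transcendental $\tau$ lies in infinitely many of them.

This contradiction shows that all characteristic roots vanish. ∎

The coefficient of $w_{n-1}$ in $F(1+w)$ is $h$, so Lemma 6 excludes $h=-1$. Thus $F_1=0$ and $F_2=u_1$. We show next that $F$ does not depend on $u$.

By Lemma 6, every monomial of $F(1+w)-w_n$ has degree $d\ge2$. Its weight is $n+1-j$, where $j\ge0$ counts the factors $u$ that were replaced by 1.

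Suppose that $j>0$ for some monomial. Put

$$p_1=1+\max\frac j{d-1}>1,\qquad w(x)=\varepsilon^{p_1}W(\varepsilon x).$$

Relative to $W_n$, a monomial acquires the factor $\varepsilon^{(d-1)(p_1-1)-j}$, and this exponent is nonnegative. As $\varepsilon\to0$, the stationary equation tends to a nonlinear equation $W_n+N(W)=0$. Its solutions are single-valued, by continuous dependence on $\varepsilon$.

The only nonlinear monomial of $F$ containing $u_{n-1}$ or $u_{n-2}$ is $u_1u_{n-2}$. It has $j=0$ and disappears in the limit. This contradicts (S2).

So $F(1+w)=F(w)$, and $F$ is independent of $u$. Then $v=u_1$ satisfies a nonlinear equation of the form (1) with weight 2. Every local solution of that equation lifts to a solution of (1) by a quadrature, so it has the strong Painlevé property. By Theorems 1 and 2, equation (1) is a rescaled potential KdV, SK or KK flow.

## 7. The classification

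Lemma 1, Theorems 1 and 2, and Section 6 together prove the following.

**Theorem 3.** *If equation (1) has the strong Painlevé property, then after multiplication of $u$ by a constant it belongs to one of nine hierarchies:*

* *for $p=2$: KdV, SK or KK;*
* *for $p=1$: Burgers, mKdV, Kupershmidt, potential KdV, potential SK or potential KK.*

## 8. Sufficiency

The converse is essentially due to Domrin. His theorem [7] concerns the generalized Zakharov–Shabat equations, that is, the zero curvature equations of the connections

$$(Az+Q)\,dx+(Bz^n+\cdots)\,dt,\qquad n\ge2.$$

Here $A$ and $B$ are constant diagonal matrices, each with distinct eigenvalues, and $Q$ is off-diagonal. The theorem states that every local holomorphic solution $Q$ continues, for each $t$, meromorphically to all $x\in\mathbb C$.

**Theorem 4.** *Every member of the nine hierarchies has the strong Painlevé property.*

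*Proof.* A local solution of a Burgers flow is $\tau_x/\tau$, where $\tau_t=\partial_x^n\tau$. Cauchy's estimates in $t$ show that $\tau$ is entire in $x$.

The mKdV and Kupershmidt flows are reductions of Zakharov–Shabat equations with $B=A^n$ [4, 5]. For mKdV, $A=\operatorname{diag}(1,-1)$ and $n$ is odd. For Kupershmidt, $A=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$ and $n$ is prime to 6. So Domrin's theorem applies.

A local solution $v$ of a suitably scaled KdV, SK or KK flow lifts through the Miura map, as in Section 6.2. Hence $v$ is meromorphic in $x$, and so is every solution of $u_x+u^2=v$.

For the potential flows we must show that $v$ has no residues. For the KdV equation this also follows from [19].

Let $y_1\ne y_2$ be two solutions of the Riccati equation. The general solution is a Möbius function of $\exp\int(y_1-y_2)$, so this exponential is meromorphic. Thus $y_1-y_2$ has only simple poles. So does $y_1+y_2=-\partial_x\log(y_1-y_2)$. Hence $v$ has at most double poles.

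By [14], $v$ is jointly meromorphic. For generic $t$, each pole therefore gives a Laurent series solution in $x-\varphi(t)$. A simple pole is impossible, since $v_n$ would be the only term of highest order. So the series satisfies (2) for some balance $q$, and $R_q(1)a_1=0$.

Every admissible balance has $a_1=0$, by Section 5. By Theorem 1, the integral over $\Gamma$ then vanishes for all stationary solutions close to $q/x^2$. So no variation of $q/x^2$ has a residue, and $x^{-1}$ does not solve the linearized equation. This means $R_q(1)\ne0$.

Thus $v$ has no residues for generic $t$, and by continuity for all $t$. Its primitive is meromorphic. ∎

**Corollary 1.** *Equation (1) has the strong Painlevé property if and only if it has a higher symmetry and is not a rescaled Ibragimov–Shabat flow.*

This follows from Theorems 3 and 4 and the classification in [3].

**Corollary 2.** *For $p=2$, the following are equivalent: the existence of one admissible balance, the strong Painlevé property, and the existence of a higher symmetry.*

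This follows from Theorems 1, 2 and 4 and Corollary 1.

## Conclusions

The homogeneous polynomial evolution equations with the strong Painlevé property form nine known hierarchies, and no new equation appears in any order or degree. For weight 2 the necessity argument is algebraic and uses a single principal balance. For weight 1 it also uses the global meromorphy of stationary solutions. Equations with terms of lower weight, variable coefficients or a nonconstant leading coefficient are not covered. Neither is the classification of ordinary differential equations, since our count of the gaps depends on the time derivative.
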